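# Markov Fields and Gaussian Spaces

Claude

*Autonomous unpublished manuscript*

### – Characterization Theorems in Three and More Dimensions –

**Abstract.** In dimension $d\ge3$, every Markov field which is ergodic under shifts by test functions and has finite Fisher information along $H^1$ is shown to be Gaussian. So is the part of an arbitrary Markov field which is absolutely continuous with respect to the free field.

## 1. Introduction

Generalized functionals of a Gaussian measure are described, through their $S$-transforms, by the characterization theorems of Potthoff and Streit [19] and of Kondratiev, Leukert, Potthoff, Streit and Westerkamp [15]. Quantum field theory was one of the motives for this calculus. The measure of an interacting field has no density with respect to the free one, so one looks for a generalized density and builds the Dirichlet form from it [3], [20]. For the $P(\phi)_2$ models only the infinite volume makes this necessary. With a space cutoff they have ordinary densities, and logarithmic derivatives in every $L^p$, $p<\infty$ [17], [24].

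In dimension $d\ge3$ such regularity has long been expected to be incompatible with interaction. The results known to us concern particular models or functionals. The $\Phi^4_3$ and $\Phi^3_3$ measures are singular with respect to the free field [7], [14], [18], and the former is not quasi-invariant under smooth shifts (see Hairer's contribution to [1]). Dobrushin and Kelbert [12], [13] described the local additive functionals of Gaussian fields which have Wiener–Itô expansions. Characterizations of the free field such as [6] start from a Markov property in which the dependence on boundary data is already linear.

Our aim is to prove the general statement, in three forms. All of them fail for $d=2$.

1. A Markov field which is quasi-invariant and ergodic under shifts by test functions, and whose logarithmic derivatives satisfy $\|\beta_h\|_{L^2}\le C\|h\|_{H^1}$ locally, is Gaussian (Theorem 14). We assume no symmetry, no moments of the field, and no particular form of the action. Without ergodicity the sharp exponent is $2d/(d-2)$ instead of $2$. For Euclidean fields which are Markov processes in time, the bound follows from $\beta_h\in L^2$ alone, and only free fields remain (Theorem 20). Square integrability of $\beta_h$ is the standard assumption under which Dirichlet operators are defined on cylinder functions [5].
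2. The absolutely continuous part of *any* Markov field with respect to the free field is Gaussian. For $d\ge4$ it is a multiple of a translate of the free field (Theorems 15 and 19).
3. Every measurable local functional of the free field is square integrable. Its $S$-transform is at most quadratic for $d=3$, and affine for $d\ge4$ (Theorem 18).

These results do not exclude interacting fields, as $\Phi^4_3$ shows, and they differ from triviality theorems for lattice limits [2]. They show that interaction cannot be described by ordinary densities or square integrable drifts.

Cutting a test function into small pieces and counting powers goes back to the work of Powers [21] and Baumann [8] on canonical (anti)commutation relations. Here only one derivative of the measure is available, and the functionals have no moments. Nested cutoffs replace the missing derivatives, and a resampling argument replaces the moments.

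Section 2 collects facts about differentiable measures and Markov fields. Section 3 contains the main estimates, the characterization theorems, and examples which show their sharpness. Two consequences for field theory are drawn in Section 4.

## 2. Preliminaries

### 2.1 Shifts and Logarithmic Derivatives

Let $\Omega\subset\mathbb R^d$ be open, $d\ge3$, and let $\mathcal D=C_c^\infty(\Omega)$ be the real test functions. We write $|\cdot|_1$ for the norm of $H^1$, and put
$$q=\frac{2d}{d-2},\qquad k=3\ \text{ if }d=3,\qquad k=2\ \text{ if }d\ge4 .$$
Thus $2k\ge q>2$.

Let $\nu$ be a probability measure on $\mathcal D'$, with expectation $E$ and norms $\|\cdot\|_p$. A cylinder function is a $C_b^\infty$-function of finitely many $\langle\phi,f\rangle$, $f\in\mathcal D$. For $h\in\mathcal D$ let $\tau_hF=F(\cdot+h)$ and $\Delta_h=\tau_h-1$, and let $\partial_h$ be the derivative in the direction $h$.

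**Definition 1.** *The measure $\nu$ is **quasi-invariant** if $\nu^h=\nu(\cdot+h)$ is equivalent to $\nu$ for all $h\in\mathcal D$. We then write $\nu^h=e^{L_h}\nu$. For open $O$, let $\mathcal I(O)$ consist of the sets which are a.e. invariant under every $h\in\mathcal D$ supported in $O$, and put $\mathcal I=\mathcal I(\Omega)$. A quasi-invariant $\nu$ is **ergodic** if $\mathcal I$ is trivial. It is **conditionally Gaussian** if every $\langle\phi,f\rangle$ has a Gaussian conditional law given $\mathcal I$.*

Ergodic measures are the pure phases of [4]. For quasi-invariant $\nu$, each $\tau_h$ is continuous for convergence in probability, and
$$L_{u+v}=L_u+\tau_uL_v,\qquad \Delta_uL_v=\Delta_vL_u. \tag{1}$$

**Definition 2.** *The measure $\nu$ is **differentiable** if for every $h\in\mathcal D$ there is $\beta_h\in L^1(\nu)$ with $E[\partial_hF]=-E[F\beta_h]$ for all cylinder functions $F$. It has property $(F_p)$ if moreover, for each compact $K\subset\Omega$,*
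$$\|\beta_h\|_p\le C_K|h|_1\qquad\text{whenever }\operatorname{supp}h\subset K .$$

The following is standard, see [11].

**Proposition 3.** *Let $\nu$ be quasi-invariant and let $X\subset\mathcal D$ be a finite dimensional subspace. The conditional measures of $\nu$ on the cosets of $X$ have a.e. positive Lebesgue densities $\rho$, and $L_u=\Delta_u\log\rho$ for $u\in X$. If $\nu$ is differentiable and $X=\mathbb Rh$, then $\rho$ is absolutely continuous and $\rho'=\beta_h\rho$.*

In particular, as $t\to0$, $L_{th}/t\to\beta_h$ in probability and $(e^{L_{th}}-1)/t\to\beta_h$ in $L^1$. Let $\mathcal J$ be a $\sigma$-algebra of sets invariant under $\mathbb Rh$, and let $F$ be a cylinder function. Differentiating $E[1_Be^{L_{th}}\tau_{th}F]=E[1_BF]$ for $B\in\mathcal J$ gives
$$E[\partial_hF+F\beta_h\mid\mathcal J]=0. \tag{2}$$

### 2.2 Markov Fields

For open $U$, let $\mathcal F_U$ be generated by $\phi|_U$, and let $\nu_U$ be the law of $\phi|_U$. We use the Markov property across open collars, cf. [23].

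**Definition 4.** *The measure $\nu$ is a **Markov field** if $\mathcal F_U$ and $\mathcal F_V$ are conditionally independent given $\mathcal F_{U\cap V}$ whenever $U,V$ are open, $U\cup V=\Omega$ and $U\Subset\Omega$.*

**Lemma 5.** *Let $\nu$ be a Markov field, and let $u,v\in\mathcal D$ have disjoint supports.*

*(i) If $\nu$ is quasi-invariant, then $\Delta_uL_v=0$. If it is also differentiable, then $\Delta_u\beta_v=0$.*

*(ii) Let $\lambda$ be a quasi-invariant Markov field, and let $\varrho\lambda$ be the absolutely continuous part of $\nu$. Then $\lambda$-a.e.*
$$\varrho\cdot\tau_{u+v}\varrho=\tau_u\varrho\cdot\tau_v\varrho. \tag{3}$$

*(iii) For open $U\Subset\Omega$, $\nu_U$ is a Markov field on $U$. If $h$ is supported in $U$ and $\nu_U^h=e^L\nu_U$, then $\nu^h=e^L\nu$.*

*Proof.* Assume $u,v\ne0$, and write $\phi=y+x_1u+x_2v$ with $\langle y,u\rangle=\langle y,v\rangle=0$. Choose an open $U\Subset\Omega$ which contains $\operatorname{supp}u$ and misses $\operatorname{supp}v$. Put $V=\Omega\setminus\operatorname{supp}u$ and $\mathcal A=\sigma(y|_U)$.

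Since $\mathcal F_{U\cap V}\subset\mathcal A\subset\mathcal F_U$, the variable $x_1$ is independent of $\mathcal F_V$ given $\mathcal A$. Moreover $\mathcal A\vee\mathcal F_V=\sigma(y,x_2)$. Hence the law of $(x_1,x_2)$ given $y$ is a product measure. This gives (i). It also gives (ii), because the Lebesgue decomposition can be taken on each coset, and the absolutely continuous part of a product is the product of the absolutely continuous parts.

For (iii), let $U=U'\cup V'$ with $U'\Subset U$, and apply Definition 4 to $U'$ and $V'\cup(\Omega\setminus\overline{U'})$. Next put $V=\Omega\setminus\operatorname{supp}h$. Let $F,G$ be bounded and measurable for $\mathcal F_U,\mathcal F_V$, respectively, and let $\bar G=E[G|\mathcal F_{U\cap V}]$. Then
$$E[\tau_{-h}(FG)]=E[\tau_{-h}(F\bar G)]=E[F\bar Ge^L]=E[FGe^L].\qquad\square$$

**Definition 6.** *Let $\nu$ be quasi-invariant. A real measurable function $A$ is a **local functional** if $\Delta_u\Delta_vA=0$ a.e. for all $u,v\in\mathcal D$ with disjoint supports.*

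For a quasi-invariant Markov field every $L_h$ is local, since $\Delta_u\Delta_vL_h=\Delta_h\Delta_uL_v$ by (1). Hence $\beta_h$ is local when it exists.

### 2.3 Elementary Facts

**Lemma 7.** *Let $a$ be measurable on a bounded interval $J$, and let $l\ge1$. Let $N_m$ be the set where the $l$-th difference of $a$ with step $2^{-m}$ is defined and nonzero. If $\sum_m2^m|N_m|<\infty$, then $a$ is a.e. a polynomial of degree $<l$.*

*Proof.* The set $(N_m+2^{-m}\mathbb Z)\cap J$ has measure at most $C2^m|N_m|$. By the Borel–Cantelli lemma, for a.e. $x$ and all large $m$, the function $a$ agrees on $(x+2^{-m}\mathbb Z)\cap J$ with a polynomial $P_x$ of degree $<l$, which is independent of $m$. The coefficients of $P_x$ are measurable in $x$ and invariant under dyadic translations. Hence they are a.e. constant. $\square$

Consequently, a measurable function on $\mathbb R^n$ whose $l$-th differences vanish a.e. for all rational steps is a.e. a polynomial of degree $<l$. Indeed, it is one in each variable, hence a polynomial by Lagrange interpolation at generic nodes. The vanishing differences then bound its total degree.

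**Lemma 8.** *If $\nu$ is quasi-invariant and $\Delta_h^2L_h=0$ for all $h\in\mathcal D$, then $\nu$ is conditionally Gaussian.*

*Proof.* By the preceding remark, $\log\rho$ in Proposition 3 is quadratic. So $\langle\phi,f\rangle$ is Gaussian given the $\sigma$-algebra $\mathcal I_X$ of sets a.e. invariant under $X$. We have $\mathcal I=\bigcap_X\mathcal I_X$, and $L^2(\nu)$ is separable. Hence $\mathcal I_{X_n}\downarrow\mathcal I$ for some increasing sequence $X_n$. The conditional laws converge weakly by the reverse martingale theorem, and limits of Gaussian laws are Gaussian. $\square$

Put $\omega(x)=\min(x^2,|x|^q)$. This function is comparable to the convex function $\int_0^{|x|}\omega(s)\,ds/s$, and $\omega(x+y)\le C(\omega(x)+\omega(y))$.

**Lemma 9.** *If $\rho$ is an absolutely continuous, a.e. positive density on $\mathbb R$, then*
$$\int\omega\Big(\sqrt{\rho(x+1)/\rho(x)}-1\Big)\rho(x)\,dx\le C\int\omega(\rho'/\rho)\,\rho\,dx .$$

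*Proof.* It suffices to bound the left integrand by $C\int_x^{x+1}\omega(\rho'/\rho)\rho$. Let $s$ be the maximum of $\rho$ on $[x,x+1]$. If $\rho\ge s/2$ there, the argument of $\omega$ has modulus at most $\int_x^{x+1}|\rho'/\rho|$, and Jensen's inequality applies. Otherwise there is a subinterval on which $\rho\ge s/2$ and $\int|\rho'/\rho|\ge\log2$. Then $\int_x^{x+1}\omega(\rho'/\rho)\rho\ge cs$, while the left integrand is at most $s$. $\square$

Finally, let $\varepsilon_i$ be independent symmetric signs, independent of random variables $X_{N,i}$. The Paley–Zygmund inequality, applied conditionally on the $X_{N,i}$, shows that for convergence in probability
$$\sum_i\varepsilon_iX_{N,i}\to0\quad\Longrightarrow\quad\sum_iX_{N,i}^2\to0 . \tag{4}$$

## 3. Local Functionals and the Characterization Theorems

The following notion isolates the estimate which we need.

**Definition 10.** *A quasi-invariant, differentiable Markov field is **regular** if for every $h\in\mathcal D$ and $b>0$ there is $C$ with the following property. Let $Q_n$ be finitely many disjoint open cubes of side $\epsilon\le1$, and let $\chi_n\in C_c^\infty(Q_n)$ satisfy $0\le\chi_n\le1$ and $|\nabla\chi_n|\le b/\epsilon$. Then*
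$$\sum_nE\,\omega(t\beta_{h\chi_n})\le Ct^2,\qquad 0<t\le1 .$$

For ergodic measures, integrability of the logarithmic derivative improves, up to a controlled remainder.

**Lemma 11.** *Let $\nu$ be an ergodic Markov field with $(F_2)$. Let $h\in\mathcal D$, let $Q$ be an open cube, and let $\chi\in C_c^\infty(Q)$ with $0\le\chi\le1$. Then $\beta_{h\chi}=M+R$, where*
$$\|R\|_2\le\|\beta_h-E[\beta_h|\mathcal I(Q)]\|_2,\qquad \|M\|_q\le c_q\|M\|_2,$$
*and $c_q$ depends only on $q$.*

*Proof.* We shall realize $M$ as the final value of a martingale with deterministic quadratic variation.

*Step 1: the martingale.* For bounded piecewise continuous $f$ on $[0,1]$ put $\hat f(x)=\int_0^{\chi(x)}f$. Let $m$ be Lebesgue measure on $[0,1]$ plus the image of $|\nabla\chi|^2dx$ under $\chi$. This measure has no atoms, and $|h\hat f|_1^2\le C\int f^2dm$. By $(F_2)$ we can therefore extend $\beta_{h\hat f}$ by continuity from smooth $f$. Put
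$$\mathcal G_r=\mathcal I(\{\chi>r\}),\qquad R_r=\beta_h-E[\beta_h|\mathcal G_r],\qquad M(f)=\beta_{h\hat f}-\int_0^1f(r)R_r\,dr .$$
The $\mathcal G_r$ increase with $r$ and contain $\mathcal I(Q)$.

Let $f\in C_c^\infty(r,r')$ and $s=\int f$. Then $h\hat f$ is supported in $\{\chi>r\}$, so $E[M(f)|\mathcal G_r]=0$ by (2). Also $h\hat f-sh$ vanishes near $\{\chi\ge r'\}$. By Lemma 5, $\beta_{h\hat f}-s\beta_h$ is $\mathcal G_{r'}$-measurable, and hence so is $M(f)$.

By approximation, $M_r=M(1_{[0,r]})$ is an $L^2$-continuous martingale. We take $M=M_1$ and $R=\int_0^1R_r\,dr$. The bound on $R$ is clear.

*Step 2: a second order estimate.* Let $f$ be smooth with $|f|\le1$, and put $c=h\hat f$, $a=h\hat f^2$. We claim that
$$|E[\beta_c\partial_cF-\beta_h\partial_aF]|\le C\sup|F| \tag{5}$$
for cylinder functions $F$, with $C$ independent of $f$ and $F$. This is a variant of the IMS localization formula.

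The symmetric form
$$H(u,v)=E[F\beta_u\beta_v-\partial_u\partial_vF]=E[\beta_v(F\beta_u+\partial_uF)]$$
is continuous for $|\cdot|_1$ on functions supported in $\operatorname{supp}h$. By (2) and Lemma 5 it vanishes for disjoint supports. Put
$$B(f,g)=H(h\hat f,h\hat g)-H(h\hat f\hat g,h).$$
If $f,g$ are smooth and $\operatorname{supp}f$ lies strictly to the left of $\operatorname{supp}g$, then $\hat f$ is constant near $\operatorname{supp}\hat g$, and so $B(f,g)=0$.

Divide $[0,1]$ into $N$ equal intervals $J_i$, and put $f_i=f1_{J_i}$. By approximation, $B(f,f)=\sum_iB(f_i,f_i)$. Since $|\hat f_i|\le1/N$, we have
$$|E[F\beta_{h\hat f_i}^2]|\le Cm(J_i)\sup|F|,\qquad|\partial^2_{h\hat f_i}F|\le C_FN^{-2},\qquad|h\hat f_i^2|_1\le CN^{-1}m(J_i)^{1/2}.$$
Letting $N\to\infty$ gives $|B(f,f)|\le C\sup|F|$. The expression inside the modulus in (5) differs from $B(f,f)$ by $E[F(\beta_c^2-\beta_a\beta_h)]$, which obeys the same bound. This proves (5).

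*Step 3: extension of (5).* Let $G$ be bounded. Suppose that for $v=c,a$ the measure $G\nu$ has the weak derivative $(\partial_vG+G\beta_v)\nu$ along $v$, with $\partial_vG\in L^2(\nu)$. We show that (5) holds for $G$.

Let $\eta=\phi+\sigma(z_1c+z_2a)$, where $z_1,z_2$ are standard normal and independent of each other and of $\phi$. For a cylinder function $G_0$, apply (5) to $F=E[G_0(\eta)|\phi]$. This gives
$$\sigma^{-1}\big|E\big[G_0(\eta)\big(z_1\beta_c(\phi)-z_2\beta_h(\phi)\big)\big]\big|\le C\sup|G_0| ,$$
and this inequality extends to all bounded measurable $G_0$.

Take $G_0(\eta)=E[G(\phi)|\eta]$. On the cosets of the span of $c$ and $a$, it is the quotient of the Gaussian convolutions of $G\rho$ and $\rho$. It is therefore smooth there, and
$$\partial_vG_0(\eta)=E[\partial_vG+G\beta_v|\eta]-E[G|\eta]\,E[\beta_v|\eta].$$
Integration by parts in $z_1,z_2$ yields
$$|E[\beta_c(\phi)\partial_cG_0(\eta)-\beta_h(\phi)\partial_aG_0(\eta)]|\le C\sup|G|.$$
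As $\sigma\to0$, we have $E[Y(\phi)|\eta]\to Y(\phi)$ in $L^2$ for cylinder functions $Y$, and hence for all $Y\in L^2(\nu)$. Thus $\partial_vG_0(\eta)\to\partial_vG(\phi)$ in $L^2$, and (5) follows for $G$.

*Step 4: oscillating directions.* Now let $f$ run through a sequence with $|f|\le1$ whose primitives tend to $0$ uniformly. We claim that for each $u\in\mathcal D$,
$$\Delta_uM(f)\to0\quad\text{in probability}. \tag{6}$$
By approximation we may take $f$ smooth. Approximating $r\mapsto R_r$ by step functions shows that $\int f(r)R_r\,dr\to0$ in $L^2$. Writing $\ell_v=\Delta_u\beta_v$, we therefore have to prove $\ell_c\to0$. Note that $c,a\to0$ uniformly, $|c|_1$ is bounded, and $|a|_1\to0$.

Put $L=L_u$. The translate $\nu^u=e^L\nu$ has logarithmic derivatives $\beta_v+\ell_v$, and satisfies (5) with the same constant. We use a truncation in the manner of Boccardo and Murat [9]. Let $\zeta\in C_c^\infty(\mathbb R)$ with $0\le\zeta\le1$, let $\vartheta(x)=\kappa\tanh(x/\kappa)$, and let $F$ be a cylinder function. Put
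$$G=\zeta(L)\,\vartheta(L-F).$$

Both $G$ and $e^LG$ are admissible in Step 3, for both measures, and their derivatives are given by the chain rule with $\partial_vL=\ell_v$. Indeed, on lines parallel to $v$, their products with $\rho$ or $e^L\rho$ are locally Lipschitz functions of the absolutely continuous functions $\rho$, $e^L\rho$ and $F$. Moreover, on $\{L\in\operatorname{supp}\zeta\}$ the $L^2$-norm of $\ell_v$ is at most $C_\zeta|v|_1$.

Apply (5) to $\nu^u$ and $G$, then to $\nu$ and $e^LG$, and subtract. Since $|G|\le\kappa$, we obtain
$$|E[e^L(\ell_c\partial_cG-\ell_h\partial_aG)]|\le C_\zeta\kappa .$$
Here $\partial_aG\to0$ in $L^2$, and $\partial_cG=\zeta\vartheta'(\ell_c-\partial_cF)+\zeta'\vartheta\ell_c$ with $\partial_cF\to0$ uniformly. Therefore
$$\limsup E[e^L\zeta(L)\vartheta'(L-F)\ell_c^2]\le C_\zeta\kappa,$$
where $C_\zeta$ does not depend on $F$ or $\kappa$. For $x>0$ it follows that
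$$\limsup\nu(|\ell_c|>x)\le\nu(\zeta(L)\ne1)+C_\zeta\kappa x^{-2}+\nu(|L-F|>\kappa).$$
Choosing first $\zeta$, then $\kappa$, and then $F$, we make the right side arbitrarily small. This proves (6).

*Step 5: conclusion.* Let $X_{N,i}=M(1_{J_i})$. Then $\sum_iX_{N,i}^2$ converges in probability to the quadratic variation $[M]_1$, see [22]. For almost every sequence of signs, (6) applies to $f=\sum_i\varepsilon_i1_{J_i}$ as $N\to\infty$. By (4), $\sum_i(\Delta_uX_{N,i})^2\to0$ in probability. Hence $\tau_u[M]_1=[M]_1$ for every $u$.

Ergodicity gives $[M]_1=\|M\|_2^2$. The Burkholder–Davis–Gundy inequality $\|M\|_q\le c_q\|[M]_1^{1/2}\|_q$ completes the proof. $\square$

**Proposition 12.** *A quasi-invariant Markov field is regular if it has $(F_q)$, or if it is ergodic and has $(F_2)$.*

*Proof.* At most $C\epsilon^{-d}$ cubes meet $\operatorname{supp}h$, and $|h\chi_n|_1\le C\epsilon^{(d-2)/2}$. Hence $\sum_n|h\chi_n|_1^q\le C$, which settles the first case.

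In the second case put $P_n=E[\,\cdot\,|\mathcal I(Q_n)]$ and $A_n=\beta_h-P_n\beta_h$. Let $v\in\mathcal D$ be supported in $Q_m$, $m\ne n$. The map $\tau_v$ preserves $\mathcal I(Q_n)$, and $L_v$ is measurable for this $\sigma$-algebra. So $\tau_v$ commutes with $P_n$ on nonnegative functions. Since $\Delta_v\beta_h$ is also $\mathcal I(Q_n)$-measurable, it follows that $\Delta_vA_n=0$.

Thus $A_n$ is $\mathcal I(Q_m)$-measurable, and the $A_n$ are orthogonal. As $E[\beta_hA_n]=\|A_n\|_2^2$, Bessel's inequality gives $\sum_n\|A_n\|_2^2\le\|\beta_h\|_2^2$. By Lemma 11,
$$E\,\omega(t\beta_{h\chi_n})\le Ct^q\big(|h\chi_n|_1+\|A_n\|_2\big)^q+Ct^2\|A_n\|_2^2 .$$
Summation over $n$ proves the claim. $\square$

We come to the main estimate. A $k$-th difference of a local functional is a sum of contributions from about $\epsilon^{-d}$ small cubes. Each contribution gains a factor $\epsilon^{k(d-2)/2}\le\epsilon^{d/2}$ when the differences are moved onto the measure.

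**Proposition 13.** *Let $\nu$ be regular and $h\in\mathcal D$. There is $C$ such that for $0<t\le1$:*

*(a) $\nu(\Delta_{th}^kA\ne0)\le Ct^2$ for every local functional $A$;*

*(b) $\nu(Z=1,\ \tau_{th}Z=0)\le Ct^2$ for every measurable $Z$ with values in $\{0,1\}$ which satisfies (3) for all $u,v$ with disjoint supports.*

*Proof.* Fix $t$ and put $g=th$. All limits refer to $\epsilon\to0$, and constants $C$ do not depend on $t$ or $\epsilon$.

*Step 1: independent blocks.* Let $Q_n=\epsilon(n+(-k-1,k+1)^d)$. Let $n$ run through one residue class of $\mathbb Z^d$ modulo $2k+2$, keeping only the cubes which meet $\operatorname{supp}h$. These cubes are disjoint. Suppose we are given
$$g_{n,j}=g\chi_{n,j},\qquad \chi_{n,j}\in C_c^\infty(Q_n),\quad 0\le\chi_{n,j}\le1,\quad|\nabla\chi_{n,j}|\le C/\epsilon,\quad j=1,\dots,k .$$
Put $\xi_n(y)=\sum_jy_jg_{n,j}$ for $y\in\mathbb R^k$, and $\delta=t\epsilon^{(d-2)/2}$. Let $z_n\in\mathbb R^k$ be independent of each other and of $\phi$, with centered Gaussian density $\gamma$ of covariance $\delta^{-2}I$. Put
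$$\xi(z)=\sum_n\xi_n(z_n),\qquad\eta=\phi-\xi(z).$$
For $f\in\mathcal D$, the variance of $\langle\xi(z),f\rangle$ is $O(\epsilon^{-d}\delta^{-2}t^2\epsilon^{2d})=O(\epsilon^2)$.

The pair $(\eta,z)$ has density $\exp(L_{\xi(z)}(\eta))\prod_n\gamma(z_n)$ with respect to $\nu\otimes dz$. By Lemma 5, the $z_n$ are therefore independent given $\eta$, with densities
$$r_n(y)\propto\exp\big(L_{\xi_n(y)}(\eta)\big)\gamma(y).$$
Here and below, identities which hold a.e. for each fixed shift are used for random shifts by Fubini's theorem.

For $w\in\{-1,0,1\}^k$ let $W_{n,w}(y)=r_n(y+w)/r_n(y)$. By (1) and Lemma 5,
$$W_{n,w}(z_n)=\exp\big(L_{\xi_n(w)}(\phi)\big)\,\frac{\gamma(z_n+w)}{\gamma(z_n)} . \tag{7}$$
The logarithmic derivative of the law of $(\phi,z_n)$ along $(\xi_n(w),w)$ is $\beta_{\xi_n(w)}-\delta^2w\cdot z_n$. Apply Lemma 9 on lines in this direction. Regularity and $\epsilon^{-d}\delta^q=t^q$ show that
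$$\Lambda:=\sum_{n,w}\int\omega\big(\sqrt{W_{n,w}}-1\big)r_n\qquad\text{satisfies}\qquad E\Lambda\le Ct^2 . \tag{8}$$

Let $G_n$ be the set of $y$ at which all $W_{n,w}$ lie in $[\frac12,2]$. Off $G_n$, each $W_{n,w}$, including $W_{n,0}=1$, is at most $C\sum_{w'}\omega(\sqrt{W_{n,w'}}-1)$. Hence, for $F\ge0$,
$$\sum_{n,w}\int_{G_n^c}W_{n,w}\,r_n\le C\Lambda,\qquad\int_{G_n}F(y+w)r_n(y)\,dy\le2\int Fr_n . \tag{9}$$

*Step 2: resampling.* Let $z'$ be a conditionally independent copy of $z$ given $\eta$, and put $\phi'=\eta+\xi(z')$. Then $\phi'$ has law $\nu$, and $\langle\phi'-\phi,f\rangle\to0$ in probability for every $f\in\mathcal D$. Approximation by cylinder functions gives
$$F(\phi')-F(\phi)\to0\quad\text{in probability, for every measurable }F. \tag{10}$$

Let $A$ be local. Then $A(\eta+\xi(z))$ is a function of $\eta$ plus $\sum_na_n(z_n)$, where $a_n(y)$ is $\Delta_{\xi_n(y)}A(\eta)$ minus its median under $r_n$. The variables $D_n=a_n(z_n')-a_n(z_n)$ are conditionally independent and symmetric. By (10) and (4), $\sum_nD_n^2\to0$ in probability.

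With $U_n=\min(1,D_n^2)$, conditional independence gives
$$E\big[e^{-\sum U_n}\big|\eta\big]\le\exp\Big(-\tfrac12\sum_nE[U_n|\eta]\Big).$$
Thus $\sum_nE[U_n|\eta]\to0$ in probability. The symmetrization inequality for medians now yields
$$\Theta(A):=\sum_n\int\min(1,a_n^2)\,r_n\to0\quad\text{in probability}. \tag{11}$$

*Step 3: localization.* Choose $0\le\theta\in C_c^\infty((-1,1)^d)$ whose integer translates sum to $1$. For $1\le j\le k$ choose $\psi^j\in C_c^\infty((-j-1,j+1)^d)$, with values in $[0,1]$ and equal to $1$ near $[-j,j]^d$. Put $\theta_n=\theta(\cdot/\epsilon-n)$, and define $\psi_n^j$ likewise. Order the finitely many $n\in\mathbb Z^d$ with $g\theta_n\ne0$, and put
$$u_n=g\psi_n^1\sum_{m<n}\theta_m,\qquad v_n=u_n+g\theta_n .$$
Telescoping and locality give
$$\Delta_gA=\sum_n\tau_{u_n}\Delta_{g\theta_n}A=\sum_n(\Delta_{v_n}A-\Delta_{u_n}A).$$
On the $n$-th term, $\Delta_g$ acts in the same way as $\Delta_{g\psi_n^j}$ for each $j\ge2$. Hence $\Delta_g^kA$ is a signed sum of $2(2k+2)^d$ expressions
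$$S=\sum_n\Delta_{g_{n,1}}\cdots\Delta_{g_{n,k}}A .$$
In each of them $n$ runs through one residue class, $g_{n,1}$ is $u_n$ or $v_n$, and $g_{n,j}=g\psi_n^j$ for $j\ge2$. Steps 1 and 2 apply. In addition the cutoffs are nested:
$$g_{n,j}=g\quad\text{near }\operatorname{supp}g_{n,i}\text{ whenever }i<j. \tag{12}$$
For (a) it suffices to show that $\limsup\nu(|S|>x)\le Ct^2$ for every $x>0$.

*Step 4: estimate of $S$.* The functional $B=L_{-g}$ is local. Let $b_n$ be associated with it as $a_n$ is with $A$, and put $\Theta=\Theta(A)+\Theta(B)$. Fix $0<\kappa<1$, and put
$$\alpha_n=a_n1_{\{|a_n|\le\kappa\}},\qquad Y_n=\sum_{w\in\{0,1\}^k}(-1)^{k-|w|}\alpha_n(z_n+w),$$
where $|w|=\sum_j w_j$. Without the truncation, $\sum_nY_n$ would equal $S$. By (9),
$$P\Big(S\ne\sum_nY_n\,\Big|\,\eta\Big)\le C\Lambda+C\kappa^{-2}\Theta,\qquad\sum_nE[Y_n^2|\eta]\le C\Theta+C\kappa^2\Lambda . \tag{13}$$

It remains to bound the conditional means. A change of variables gives
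$$E[Y_n|\eta]=\int\alpha_nK_nr_n,\qquad K_n=\sum_{w\in\{0,1\}^k}(-1)^{k-|w|}W_{n,-w}.$$
Let $e_j$ be the unit vectors, and let $w^{j}$ be $w$ with its entries $j,\dots,k$ replaced by $0$. For $u=-\xi_n(w^j)$, equation (1), Lemma 5 and (12) give
$$\Delta_uL_{-g_{n,j}}=\Delta_{-g_{n,j}}L_u=\Delta_{-g}L_u=\Delta_uB .$$
Expand $L_{-\xi_n(w)}$ in (7) by means of (1). Since $\gamma$ is a product density, we find
$$\log W_{n,-w}(y)-\sum_jw_j\log W_{n,-e_j}(y)=\sum_jw_j\big(b_n(y-w^j)-b_n(y)\big).$$
So the failure of $W$ to factorize is controlled by the single functional $B$, which does not depend on $\epsilon$. On $G_n$ it follows that
$$|K_n(y)|\le\prod_{j=1}^k|W_{n,-e_j}(y)-1|+C\sum_{w\in\{0,1\}^k}\min(1,|b_n(y-w)|).$$

Since $2k\ge q$, the square of the product is at most $C\sum_j\omega(\sqrt{W_{n,-e_j}}-1)$ on $G_n$. Thus $\sum_n\int_{G_n}K_n^2r_n\le C(\Lambda+\Theta)$. We use Schwarz' inequality on $G_n$ and (9) on its complement, and obtain
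$$\sum_n|E[Y_n|\eta]|\le C\Theta^{1/2}(\Lambda+\Theta)^{1/2}+C\kappa\Lambda . \tag{14}$$

The $Y_n$ are conditionally independent. By (11), $\Theta\to0$ in probability, and by (8), $\Lambda$ is bounded in $L^1$. Chebyshev's inequality given $\eta$, together with (13) and (14), therefore yields
$$\limsup\nu(|S|>x)\le Ct^2+C_x\kappa .$$
Letting $\kappa\to0$ proves (a).

*Step 5: proof of (b).* In the setting of Step 1, let $\pi=P(Z(\phi)=1|\eta)$. By (10), $E[\pi(1-\pi)]\to0$.

If $\pi>0$, apply (3) repeatedly at a generic base point where $Z=1$. This shows that $Z(\eta+\xi(z))=\prod_n1_{T_n}(z_n)$ a.e., for suitable sets $T_n$. Then $\sum_n\int_{T_n^c}r_n\le\log(1/\pi)$, and (9) gives
$$P\big(Z(\phi)=1,\ Z(\phi+g_{n,1})=0\text{ for some }n\,\big|\,\eta\big)\le C\Lambda+\min\big(\pi,2\log(1/\pi)\big). \tag{15}$$
The last term is at most $8\pi(1-\pi)$. So the unconditional probability is at most $Ct^2+o(1)$.

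We finish by an induction of Hammersley–Clifford type. For finite $I\subset\mathbb Z^d$ let $Z_I=Z(\phi+g\sum_{n\in I}\theta_n)$. If $m,m'\in I$ and $|m-m'|_\infty\ge2$, then (3) reads
$$Z_I\,Z_{I\setminus\{m,m'\}}=Z_{I\setminus\{m\}}\,Z_{I\setminus\{m'\}} .$$
Hence $\tau_gZ=1$ as soon as $Z_I=1$ for all subsets $I$ of the sets $n+\{0,1\}^d$. These subsets form a bounded number of families to which (15) applies. This proves (b). $\square$

We can now prove the main result.

**Theorem 14.** *Let $\nu$ be a quasi-invariant Markov field on an open subset of $\mathbb R^d$, $d\ge3$.*

*(a) If $\nu$ is ergodic and has $(F_2)$, then $\nu$ is Gaussian.*

*(b) If $\nu$ has $(F_q)$, $q=2d/(d-2)$, then $\nu$ is conditionally Gaussian.*

*In both cases $\Delta_h^2L_h=0$ and $\Delta_h^kA=0$, for all $h\in\mathcal D$ and all local functionals $A$.*

*Proof.* By Proposition 12, $\nu$ is regular. Fix $h\ne0$ and a local functional $A$. Proposition 13 gives
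$$\sum_m2^m\,\nu(\Delta^k_{2^{-m}h}A\ne0)<\infty .$$
The corresponding sum is therefore finite on almost every line parallel to $h$. The density $\rho$ on such a line is continuous. By Lemma 7, $A$ is a.e. a polynomial of degree $<k$ on each component of $\{\rho>0\}$.

Apply this to $A=\beta_h=\rho'/\rho$. On each component, $\log\rho$ is a polynomial of degree at most $k\le3$. Thus $\rho$ cannot tend to zero at a finite endpoint, and so $\rho>0$ on the whole line. Since $\rho$ is integrable, $\log\rho$ has degree two.

This proves the last assertion of the theorem. Lemma 8 gives (a) and (b). $\square$

In the next theorem the Markov property is the only assumption on the structure of $\nu$.

**Theorem 15.** *Let $\lambda$ satisfy the assumptions of Theorem 14 (a) or (b). Let $\nu$ be a Markov field which is not singular with respect to $\lambda$. Then its normalized absolutely continuous part is quasi-invariant, satisfies $\Delta_h^2L_h=0$, and is conditionally Gaussian. If $\lambda$ is ergodic, this part is Gaussian and equivalent to $\lambda$.*

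*Proof.* Let $\varrho$ be as in Lemma 5, and put $Z=1_{\{\varrho>0\}}$. Then $Z$ satisfies (3). The densities of $\lambda$ on lines are continuous and positive. So Proposition 13 (b) for $\pm h$, and Lemma 7 with $l=1$, show that $\tau_hZ=Z$ for every $h$.

Put $A=\log\varrho$ on $\{Z=1\}$, and $A=0$ elsewhere. By (3), $A$ is local, so $\Delta_h^3A=0$ by Theorem 14. The measure $\varrho\lambda$ is quasi-invariant, and its cocycle is that of $\lambda$ plus $\Delta_hA$. Both terms are annihilated by $\Delta_h^2$, and Lemma 8 applies. If $\lambda$ is ergodic, then $Z=1$ a.e., and $\varrho\lambda$ is ergodic too. $\square$

Let $\mu$ denote the free field of mass $m\ge0$ on $\Omega$. It is the centered Gaussian measure whose Cameron–Martin space $\mathcal H$ is the completion of $\mathcal D$ for $\int(|\nabla h|^2+m^2h^2)$. It is an ergodic Markov field, and it has $(F_p)$ for all $p<\infty$, see [10], [17].

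**Example 16.** The restriction $d\ge3$ is necessary. Let $\Omega=\mathbb R^2$, $m>0$ and $0\le g\in\mathcal D$, $g\ne0$. The measure proportional to $\exp(-\int g:\!\phi^4\!:)\,\mu$ is a non-Gaussian Markov field equivalent to $\mu$, with density in every $L^p(\mu)$, $p<\infty$ [24]. Its logarithmic derivative differs from that of $\mu$ by $-4\int gh:\!\phi^3\!:$. So it has $(F_p)$ for all $p<\infty$.

**Example 17.** For every $2\le p<q$ there is a quasi-invariant Markov field with $(F_p)$ which is not conditionally Gaussian. Thus ergodicity is needed in Theorem 14 (a), and the exponent in (b) is sharp.

Let $\Omega$ be the unit ball, and choose $d-2<\alpha<2d/p$. For $|x|<\frac12$, let $\mu_x$ be the centered Gaussian measure whose Cameron–Martin space is the completion of $\mathcal D$ for
$$\|h\|_x^2=\int|y-x|^{-\alpha}|\nabla h(y)|^2dy .$$
It is ergodic and is carried by $H^{-d}_{\rm loc}$.

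Let $N(O)$ consist of the Cameron–Martin vectors which vanish on $O$. Then $\mathcal F_O$ is generated by the part of the first chaos corresponding to $N(O)^\perp$. By Hardy's inequality, smooth cutoffs act boundedly on the Cameron–Martin space. Hence $N(U\cap V)=N(U)\oplus N(V)$ orthogonally, for $U,V$ as in Definition 4, and so $\mu_x$ is a Markov field.

Since $\alpha>d-2$, Schwarz' inequality gives
$$|h(x)|\le C\int|y-x|^{1-d}|\nabla h(y)|\,dy\le C\|h\|_x .$$
So $h\mapsto h(x)$ extends to a measurable linear functional $Y$, which is $\mathcal F_O$-measurable whenever $x\in O$. The measure $\nu_x\propto(2+\cos Y)\mu_x$ is therefore an ergodic, non-Gaussian Markov field. It satisfies $\|\beta_h\|_p\le C\|h\|_x$, uniformly in $x$.

We now make $x$ random and visible everywhere. Let $\sigma_1,\dots,\sigma_d$ be finite purely atomic measures whose sets of atoms are disjoint and dense in $\Omega$. Put $s_x=\sum_ix_i\,\partial_1^d\sigma_i$. Testing against bumps which shrink to an atom shows that, for $x\ne x'$, the difference $s_x-s_{x'}$ belongs to $H^{-d}_{\rm loc}$ on no nonempty open set.

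Let $\nu$ be the law of $\phi+s_x$, where $x$ is uniform on $\{|x|<\frac12\}$ and $\phi$ has conditional law $\nu_x$. Then $x$ is a shift invariant function of the field on any nonempty open set. Hence $\nu$ is a quasi-invariant Markov field, and its conditional measures given $\mathcal I$ are translates of the $\nu_x$. Finally, since $\alpha p/2<d$, Minkowski's inequality gives
$$\|\beta_h\|_p^2\le C\Big(\int\|h\|_x^p\,dx\Big)^{2/p}\le C\int|\nabla h|^2 .$$

Our last theorem in this section characterizes the local functionals of the free field. For $A\in L^2(\mu)$, the $S$-transform is $SA(h)=\int A(\phi+h)\,d\mu(\phi)$, $h\in\mathcal D$.

**Theorem 18.** *A real measurable function $A$ is a local functional of $\mu$ if and only if $A\in L^2(\mu)$ and*
$$SA(h)=c+l(h)+b(h,h).$$
*Here $c$ is a constant, $l$ is a continuous linear form on $\mathcal H$, and $b$ is a symmetric Hilbert–Schmidt form on $\mathcal H$ which vanishes on pairs of test functions with disjoint supports. If $d\ge4$, then $b=0$.*

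*Proof.* Let $A$ be local. Choose an orthonormal basis of $\mathcal H$ in $\mathcal D$, with Gaussian coordinates $x_1,x_2,\dots$, and put $\mathcal T_n=\sigma(x_i:i>n)$. By Theorem 14 and the remark after Lemma 7, $A$ is a polynomial of degree $<k$ in $x_1,\dots,x_n$, with $\mathcal T_n$-measurable coefficients.

Hypercontractivity and the Paley–Zygmund inequality give $c_0>0$, independent of $n$, such that
$$\mu\big(A^2\ge\tfrac12E[A^2|\mathcal T_n]\,\big|\,\mathcal T_n\big)\ge c_0 .$$
Choose $r$ with $\mu(A^2\ge r)<c_0/2$. Then $E[A^2|\mathcal T_n]\le2r$ with probability at least $\frac12$. For every $s$ we have $E[\min(A^2,s)|\mathcal T_n]\to E\min(A^2,s)$ a.s. Hence $EA^2\le2r$.

Now $A$ is orthogonal to all Hermite polynomials of degree $\ge k$. So $SA$ has the stated form, with $b=0$ if $k=2$. For any $A$ in the chaoses of order at most two, $\Delta_u\Delta_vA=2b(u,v)$. This gives both the condition on $b$ and the converse. $\square$

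*Remark.* For $d=3$ the quadratic term does occur, as $A=\int g:\!\phi^2\!:$, $g\in\mathcal D$, shows.

## 4. Corollaries

The first consequence is a local counterpart of Haag's theorem. It needs neither translation invariance nor infinite volume.

**Theorem 19.** *Let $\nu$ be any Markov field in dimension $d\ge3$.*

*(a) The absolutely continuous part of $\nu$ with respect to $\mu$ is either zero or $e^A\mu$, with $A$ as in Theorem 18. For $d\ge4$ it is a multiple of a Cameron–Martin translate of $\mu$.*

*(b) If $\nu_U\ll\mu_U$ for all open $U\Subset\Omega$, then $\nu$ is conditionally Gaussian.*

*Proof.* Part (a) follows from Theorem 15, its proof, Theorem 18 and the Cameron–Martin formula.

For (b), note that $\mu_U$ is a quasi-invariant Markov field on $U$ with $(F_q)$. By Lemma 5 (iii) and Theorem 15, $\nu_U$ is quasi-invariant and satisfies $\Delta_h^2L_h=0$. Lemma 5 (iii) transfers both properties to $\nu$, and Lemma 8 applies. $\square$

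The second consequence concerns Euclidean fields with the sharp-time Markov property which underlies Nelson's reconstruction of quantum fields [16]. Here no quantitative assumption remains.

**Theorem 20.** *Let $\nu$ be an ergodic, Euclidean invariant Markov field on $\mathbb R^d$, $d\ge3$. Suppose that it is the law of a Markov process $t\mapsto\phi_t\in\mathcal D'(\mathbb R^{d-1})$ with weakly continuous paths. If $\nu$ is differentiable and $\beta_h\in L^2(\nu)$ for every $h\in\mathcal D$, then, up to a factor and an additive constant, $\phi$ is a free field of some mass $m\ge0$.*

*Proof.* By the closed graph theorem, $h\mapsto\beta_h$ is continuous from $\mathcal D$ into $L^2(\nu)$. The form $I(u,v)=E[\beta_u\beta_v]$ is Euclidean invariant. By (2) and Lemma 5 it vanishes for disjoint supports. The kernel theorem therefore gives
$$I(u,v)=\int u\,P(-\nabla^2)v$$
for a polynomial $P$ which is nonnegative on $[0,\infty)$. We show that $\deg P\le1$.

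Fix $0\ne f\in C_c^\infty(\mathbb R^{d-1})$. For $s=2^{-n}$ let $\mathcal S_s=\sigma(\phi_{is}:i\in\mathbb Z)$. If $g\in C_c^\infty(\mathbb R)$ vanishes on $s\mathbb Z$, then $E[\beta_{g\otimes f}|\mathcal S_s]=0$ by (2). Hence for general $g$,
$$E[\beta_{g\otimes f}|\mathcal S_s]=\sum_ig_i\,b_i,\qquad g_i=g(is),$$
where the $b_i$ do not depend on $g$.

Again by (2), $b_j$ has conditional mean zero given all $\phi_{ls}$ with $l\ne j$. To compute $b_i$, we may take $g$ supported in $((i-1)s,(i+1)s)$. By Lemma 5 (iii), $\beta_{g\otimes f}$ is then measurable with respect to the field in this slab. By the Markov property in time, $b_i$ depends only on $\phi_{(i-1)s},\phi_{is},\phi_{(i+1)s}$. Thus $E[b_ib_j]=0$ for $|i-j|\ge2$.

Stationarity and positivity now give constants $\alpha_s,\gamma_s\ge0$ such that
$$\big\|E[\beta_{g\otimes f}|\mathcal S_s]\big\|_2^2=\alpha_s\sum_i(g_{i+1}-g_i)^2+\gamma_s\sum_i(g_{i+1}+g_i)^2 .$$
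By continuity of the paths, the left side increases to $I(g\otimes f,g\otimes f)$ as $n\to\infty$. Testing with one nonzero $g$ shows that $s\alpha_s$ and $\gamma_s/s$ are bounded. Hence
$$I(g\otimes f,g\otimes f)\le C_f\int(g'^2+g^2)$$
for all $g$. Rapidly oscillating $g$ force $\deg P\le1$.

So $\nu$ has $(F_2)$, and it is Gaussian by Theorem 14. Its Cameron–Martin inner product on $\mathcal D$ is $I$, and ergodicity means that $\mathcal D$ is dense in the Cameron–Martin space [10]. The covariance is therefore $P(-\nabla^2)^{-1}$. The polynomial $P$ is not constant, because white noise has no sharp-time values. Finally, the mean is constant by translation invariance. $\square$

*Remark.* We do not know whether Theorem 20 remains true when differentiability is dropped and only quasi-invariance and ergodicity are kept.

## References

[1] Abouzaid, M. et al. (2026), *First Proof*, arXiv:2602.05192.

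[2] Aizenman, M. and Duminil-Copin, H. (2021), *Marginal triviality of the scaling limits of critical 4D Ising and $\phi^4_4$ models*, Ann. Math. 194, 163–235.

[3] Albeverio, S., Hida, T., Potthoff, J., Röckner, M. and Streit, L. (1990), *Dirichlet forms in terms of white noise analysis I*, Rev. Math. Phys. 1, 291–312.

[4] Albeverio, S., Kondratiev, Yu.G. and Röckner, M. (1997), *Ergodicity for the stochastic dynamics of quasi-invariant measures with applications to Gibbs states*, J. Funct. Anal. 149, 415–469.

[5] Albeverio, S. and Röckner, M. (1991), *Stochastic differential equations in infinite dimensions: solutions via Dirichlet forms*, Probab. Th. Rel. Fields 89, 347–386.

[6] Aru, J. and Powell, E. (2022), *A characterisation of the continuum Gaussian free field in arbitrary dimensions*, J. Éc. polytech. Math. 9, 1101–1120.

[7] Barashkov, N. and Gubinelli, M. (2020), *The $\Phi^4_3$ measure via Girsanov's theorem*, arXiv:2004.01513.

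[8] Baumann, K. (1987), *On relativistic irreducible quantum fields fulfilling CCR*, J. Math. Phys. 28, 697–704.

[9] Boccardo, L. and Murat, F. (1992), *Almost everywhere convergence of the gradients of solutions to elliptic and parabolic equations*, Nonlinear Anal. 19, 581–597.

[10] Bogachev, V.I. (1998), *Gaussian Measures*, Amer. Math. Soc., Providence.

[11] Bogachev, V.I. (2010), *Differentiable Measures and the Malliavin Calculus*, Amer. Math. Soc., Providence.

[12] Dobrushin, R.L. and Kelbert, M.Ya. (1984), *Local additive functionals of Gaussian random fields*, Theory Probab. Appl. 28, 35–42.

[13] Dobrushin, R.L. and Kelbert, M.Ya. (1984), *Stationary local additive functionals on Gaussian random fields*, Theory Probab. Appl. 28, 515–529.

[14] Hairer, M., Kusuoka, S. and Nagoji, H. (2024), *Singularity of solutions to singular SPDEs*, arXiv:2409.10037.

[15] Kondratiev, Yu.G., Leukert, P., Potthoff, J., Streit, L. and Westerkamp, W. (1996), *Generalized functionals in Gaussian spaces: the characterization theorem revisited*, J. Funct. Anal. 141, 301–318.

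[16] Nelson, E. (1973), *Construction of quantum fields from Markoff fields*, J. Funct. Anal. 12, 97–112.

[17] Nelson, E. (1973), *The free Markoff field*, J. Funct. Anal. 12, 211–227.

[18] Oh, T., Okamoto, M. and Tolomeo, L. (2021), *Stochastic quantization of the $\Phi^3_3$-model*, arXiv:2108.06777.

[19] Potthoff, J. and Streit, L. (1991), *A characterization of Hida distributions*, J. Funct. Anal. 101, 212–229.

[20] Potthoff, J. and Streit, L. (1993), *Invariant states on random and quantum fields: $\phi$-bounds and white noise analysis*, J. Funct. Anal. 111, 295–311.

[21] Powers, R.T. (1967), *Absence of interaction as a consequence of good ultraviolet behavior in the case of a local Fermi field*, Commun. Math. Phys. 4, 145–156.

[22] Protter, P. (2005), *Stochastic Integration and Differential Equations*, 2nd ed., Springer, Berlin.

[23] Rozanov, Yu.A. (1982), *Markov Random Fields*, Springer, New York.

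[24] Simon, B. (1974), *The $P(\phi)_2$ Euclidean (Quantum) Field Theory*, Princeton University Press, Princeton.
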